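# Short proofs of the Berestycki–Coville–Vo theorems on nonlocal principal eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Coville and Vo compared four definitions of the principal eigenvalue of a nonlocal dispersal operator and studied its limits under scaling of the kernel. We prove their equivalence theorem, in full generality, by one monotone iteration and three short inequalities. No eigenfunction, Krein–Rutman theorem or Harnack inequality is used. We then obtain the diffusive limit on an arbitrary domain by completing a square twice. Two clauses of their scaling theorem are false in the stated generality; we give counterexamples and prove corrected statements.

## 1. Results and background

Throughout, $\Omega\subset\mathbb R^N$ is a nonempty connected open set, possibly unbounded. The function $a\in C(\overline\Omega)$ is bounded, and $\nu=\sup_\Omega a$. Other elements of $C(\overline\Omega)$ need not be bounded. Functions in $L^2(\Omega)$ are extended by zero, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^N)$.

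### 1.1 Equivalence of the definitions

Let $Lu(x)=\int_\Omega K(x,y)u(y)\,dy$. We make the assumptions of [1]: $K(x,\cdot)$ is measurable for every $x$, $K(\cdot,y)$ is uniformly continuous for almost every $y$, and there are positive constants with

$$c_0\mathbf 1_{\{|x-y|<r_1\}}\le K(x,y)\le C_0\mathbf 1_{\{|x-y|<r_0\}}\qquad(x,y\in\Omega).\tag{1}$$

A *$\lambda$-supersolution* is a positive $\varphi\in C(\overline\Omega)$ with $L\varphi+(a+\lambda)\varphi\le0$ in $\Omega$. A *$\lambda$-subsolution* is a bounded $\psi\in C(\Omega)$ with $\psi\ge0$, $\psi\not\equiv0$ and $L\psi+(a+\lambda)\psi\ge0$ in $\Omega$. Set

$$\begin{aligned}
\lambda_p&=\sup\{\lambda:\text{there is a }\lambda\text{-supersolution}\},\\
\lambda_p'&=\inf\{\lambda:\text{there is a }\lambda\text{-subsolution}\},\\
\lambda_p''&=\inf\{\lambda:\text{there is a }\lambda\text{-subsolution in }C_c(\Omega)\},\\
\lambda_v&=\inf\{-\langle Lu+au,u\rangle: u\in L^2(\Omega),\ \|u\|=1\}.
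\end{aligned}$$

**Theorem 1.** *One always has $\lambda_p'\le\lambda_p''=\lambda_p$. If $\Omega$ is bounded, these three numbers are equal. If $K$ is symmetric, then $\lambda_p=\lambda_p'=\lambda_p''=\lambda_v$ on every $\Omega$.*

This contains Theorems 1.1 and 1.2 of [1], with the same hypotheses. For nonsymmetric kernels on unbounded domains, [1] states $\lambda_p''\le\lambda_p$ rather than equality.

### 1.2 Scaling limits

As in [1], let $J\in C_c(\mathbb R^N)$ be even and nonnegative, with $J(0)>0$ and $\int J=1$. Put $J_\sigma(z)=\sigma^{-N}J(z/\sigma)$. Let $\Lambda_m(\sigma)$ be the value of $\lambda_p$ for the operator

$$u\mapsto\sigma^{-m}\Big(\int_\Omega J_\sigma(\cdot-y)u(y)\,dy-u\Big)+au.$$

Define a positive definite matrix and its Dirichlet energy by

$$A=\frac12\int J(z)\,zz^{T}dz,\qquad E(v)=\int_{\mathbb R^N}A\nabla v\cdot\nabla v.$$

The Dirichlet principal eigenvalue of $\operatorname{div}(A\nabla)+a$ is

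$$\lambda_1=\inf\Big\{E(v)-\int_\Omega av^2: v\in H^1_0(\Omega),\ \|v\|=1\Big\}.$$

If $A$ is a multiple of the identity, for example if $J$ is radial, this operator is $\frac{D_2(J)}{2N}\Delta+a$, where $D_2(J)=\int J(z)|z|^2dz$.

Replacing the boundary condition by a penalty $M>0$ gives

$$\mu(M)=\inf\Big\{E(v)+M\int_{\Omega^c}v^2-\int_\Omega av^2: v\in H^1(\mathbb R^N),\ \int_\Omega v^2=1\Big\}.$$

The function $\mu$ is nondecreasing and $-\nu\le\mu(M)\le\lambda_1$. Let $\mu_\infty=\lim_{M\to\infty}\mu(M)$.

**Theorem 2.**

**(a)** *$\Lambda_m(\sigma)\to-\nu$ as $\sigma\to0$ if $0\le m<2$, and as $\sigma\to\infty$ if $0<m\le2$.*

**(b)** *There are $c_1,c_2>0$, depending only on $J$, and a constant $C$ such that for all small $\sigma$,*

$$\mu(c_1\sigma^{-2})-C\sigma^2\le\Lambda_2(\sigma)\le\mu(c_2\sigma^{-2}).$$

*Hence, on every domain, $\Lambda_2(\sigma)\to\mu_\infty$ as $\sigma\to0$.*

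**(c)** *One has $\mu_\infty=\lambda_1$, and so $\Lambda_2(\sigma)\to\lambda_1$, in either of the following cases.*

- *(i) There are $\theta,\rho>0$ with $|B_r(x)\setminus\Omega|\ge\theta|B_r|$ for all $x\in\partial\Omega$ and $0<r\le\rho$.*
- *(ii) $\Omega$ is bounded, and every $v\in H^1(\mathbb R^N)$ that vanishes almost everywhere outside $\Omega$ belongs to $H^1_0(\Omega)$.*

**(d)** *Suppose that for every $\varepsilon>0$ the set $S_\varepsilon=\{x\in\Omega:a(x)>\nu-1+\varepsilon\}$ satisfies $\sup_x|S_\varepsilon\cap B_R(x)|=o(R^N)$ as $R\to\infty$. (This is automatic if $|\Omega|<\infty$.) Then $\Lambda_0(\sigma)\to1-\nu$ as $\sigma\to\infty$.*

**(e)** *If $\Omega=\mathbb R^N$ and $t\mapsto a(tx)$ is nonincreasing on $(0,\infty)$ for every $x$, then $\Lambda_0$ is nondecreasing.*

Condition (i) holds for $\mathbb R^N$, for convex domains, and for bounded Lipschitz or uniformly Lipschitz domains. On $\mathbb R^N$ we have $\mu\equiv\lambda_1$, so (b) gives the rate $O(\sigma^2)$.

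**Relation to Theorem 1.4 of [1].** Parts (a) and (e) contain the corresponding clauses of that theorem. Its other two clauses assert, on every domain, that:

- $\Lambda_0(\sigma)\to1-\nu$ as $\sigma\to\infty$;
- for Hölder continuous $a$, $\Lambda_2(\sigma)$ tends as $\sigma\to0$ to the Dirichlet principal eigenvalue of $\frac{D_2(J)}{2N}\Delta+a$.

Both assertions are false in this generality, as Section 4 shows. Part (d) corrects the first. Part (b) finds the true limit in the second, with no added hypothesis and without Hölder continuity. Part (c) then recovers the formula of [1] when $A$ is a multiple of the identity. We do not treat the supplementary result on eigenfunctions [1, Theorem 1.5].

### 1.3 Earlier proofs, and what is new

The equality $\lambda_p=\lambda_p'$ on bounded domains goes back to Coville [3]. The proof of the general equivalence in [1] perturbs $a$ so that the criterion of [3] gives eigenfunctions on bounded subdomains. It passes to unbounded domains by the Harnack inequality of [4] and a diagonal extraction, and it obtains subsolutions by truncating eigenfunctions. The symmetric case also uses a spectral compactness argument and a growth lemma on annuli.

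The shortest later treatment I know is that of Lin, Cheng and Wang [7, §2], for systems, which builds on [13]. It is confined to bounded domains. It still uses a perturbation of $a$, the essential spectrum and a generalized Krein–Rutman theorem.

The diffusive limit on smooth bounded domains was proved by Shen and Xie [10]. The argument in [1] uses the Bourgain–Brezis–Mironescu formula [2], mollified subsolutions and second-order Taylor estimates. Recent proofs of related limits first establish compactness of sequences of bounded energy and then identify the limit. Vo [12] does this through the Fourier symbol, and Rybalko and Rybalko [9] through $\Gamma$-convergence. That compactness requires a bounded domain or a confining potential.

Two arguments replace this machinery here.

1. A truncated iteration either converges to a supersolution or diverges everywhere. In the second case, a finite iterate is already a compactly supported subsolution. This treats all domains and all kernels at once.
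2. The nonlocal energy lies between two Moreau–Yosida regularizations of $E$. This proves (b) without compactness, mollification or boundary regularity.

To my knowledge these proofs are new, as is the estimate (b) on arbitrary domains. The ingredients have classical sources. Potential series produce subinvariant functions in the theory of nonnegative kernels [8, 11]. Step 2 below is the usual touching argument, as in [1]. Step 3 is Schur's test, and Step 4 is an argument of Shnol type; compare [5]. Lemma 3 refines, in this setting, the equivalence between moduli of smoothness and $K$-functionals [6]: the coefficient of $E$ is exactly $1$ on both sides. Penalizing a Dirichlet condition is also classical.

## 2. Proof of Theorem 1

We start with three observations.

- If $u$ is integrable on bounded subsets of $\Omega$, then $Lu\in C(\overline\Omega)$, by dominated convergence.
- A $\lambda$-supersolution satisfies $c_0\int_{\Omega\cap B_{r_1}(x)}\varphi\le-(a(x)+\lambda)\varphi(x)$ in $\Omega$, and hence in $\overline\Omega$. So positivity in $\Omega$ implies positivity in $\overline\Omega$.
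- If $\lambda>-\nu$, any nonzero $\psi\ge0$ in $C_c(\Omega)$ supported in $\{a+\lambda>0\}$ is a $\lambda$-subsolution. Therefore

$$\lambda_p'\le\lambda_p''\le-\nu.\tag{2}$$

**Step 1: $\lambda_p''\le\lambda_p$.** Let $\lambda<\lambda_p''$. We construct a $\lambda$-supersolution. By (2), $g=-(a+\lambda)$ is bounded below by a positive constant.

Fix a nonzero $f\ge0$ in $C_c(\Omega)$, and cutoffs $\chi_n\in C_c(\Omega)$ with $0\le\chi_n\uparrow1$ pointwise. Define

$$u_0=0,\qquad u_{n+1}=\chi_n\,\frac{Lu_n+f}{g}.$$

By induction, $u_n\in C_c(\Omega)$ and $u_n\le u_{n+1}$. Let $u=\lim u_n$, with values in $[0,\infty]$. Monotonicity and monotone convergence give

$$gu_n\le Lu_n+f,\qquad gu=Lu+f.\tag{3}$$

*The function $u$ is finite somewhere.* Suppose not, and take $0<\varepsilon<\lambda_p''-\lambda$. The increasing open sets $\{\varepsilon u_n>f\}$ cover the compact support of $f$. So, for some $n$, we have $f\le\varepsilon u_n$ everywhere. By (3), this $u_n$ is a $(\lambda+\varepsilon)$-subsolution in $C_c(\Omega)$. This contradicts $\lambda+\varepsilon<\lambda_p''$.

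*The function $u$ is finite and continuous on $\overline\Omega$.* By (1) and (3),

$$c_0\int_{\Omega\cap B_{r_1}(x)}u\le g(x)u(x)\qquad(x\in\Omega).\tag{4}$$

Let $F=\{x\in\Omega:u(x)<\infty\}$ and $U=\bigcup_{x\in F}B_{r_1}(x)$, so that $\overline F\subset U$. For $x\in F$, (4) shows that $u$ is integrable, hence finite almost everywhere, on $\Omega\cap B_{r_1}(x)$. Thus $F$ is dense in $\Omega\cap U$, and $\overline\Omega\cap U=\overline F$.

This set is nonempty, open and closed in the connected set $\overline\Omega$. Hence $\overline\Omega\subset U$. Every bounded subset of $\Omega$ is therefore covered by finitely many of these balls, and $u$ is integrable on it. It follows that $u=(Lu+f)/g\in C(\overline\Omega)$.

*The function $u$ is positive.* Inequality (4) extends to $x\in\overline\Omega$ by continuity. It shows that the closed set $\{u=0\}$ is also open in $\overline\Omega$. Since $gu\ge f\not\equiv0$, this set is empty.

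Finally, $Lu+(a+\lambda)u=-f\le0$. So $\lambda\le\lambda_p$.

**Step 2: $\lambda_p\le\lambda_p''$, and $\lambda_p\le\lambda_p'$ if $\Omega$ is bounded.** Let $\varphi$ be a $\lambda$-supersolution and $\psi$ a $\gamma$-subsolution. If $\psi$ has compact support or $\Omega$ is bounded, then $t=\sup_\Omega\psi/\varphi$ lies in $(0,\infty)$. We have

$$-(a+\gamma)\psi\le L\psi\le tL\varphi\le-t(a+\lambda)\varphi.$$

Dividing by $\varphi$ gives $t\lambda\le\gamma\,\psi/\varphi+a\,(\psi/\varphi-t)$. Evaluate this along a sequence on which $\psi/\varphi\to t$. Since $a$ is bounded, $\lambda\le\gamma$.

Together with (2), Steps 1 and 2 prove the first two assertions. Now assume that $K$ is symmetric.

**Step 3: $\lambda_p\le\lambda_v$.** Let $\varphi$ be a $\lambda$-supersolution and $u\in L^2(\Omega)$. Integrate

$$2u(x)u(y)\le u(x)^2\frac{\varphi(y)}{\varphi(x)}+u(y)^2\frac{\varphi(x)}{\varphi(y)}$$

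against $K(x,y)$. By symmetry,

$$\langle Lu,u\rangle\le\int_\Omega\frac{L\varphi}{\varphi}u^2\le-\int_\Omega(a+\lambda)u^2.$$

Hence $\lambda\le\lambda_v$.

**Step 4: $\lambda_v\le\lambda_p'$.** Let $\psi$ be a $\gamma$-subsolution. Fix $\beta>N/2$ and put $w(x)=(1+\varepsilon|x|)^{-\beta}$. Then $v=w\psi$ is a nonzero, nonnegative element of $L^2(\Omega)$.

The triangle inequality gives $w(x)\le(1+\varepsilon|x-y|)^\beta w(y)$. Also $K(x,y)\le k(x-y)$ with $k=C_0\mathbf 1_{B_{r_0}}$. Therefore

$$-(a+\gamma)v\le wL\psi\le Lv+k_\varepsilon*v,\qquad k_\varepsilon(z)=k(z)\big((1+\varepsilon|z|)^\beta-1\big).$$

Multiply by $v$ and integrate. Young's inequality gives $\lambda_v\le\gamma+\|k_\varepsilon\|_{L^1}$, and the last term tends to zero with $\varepsilon$.

We have proved $\lambda_p\le\lambda_v\le\lambda_p'\le\lambda_p''\le\lambda_p$. ∎

**Remark.** In place of (1), Steps 3 and 4 need only $0\le K(x,y)\le k(x-y)$ with $\int k(z)(1+|z|)^\beta dz<\infty$ for some $\beta>N/2$. So $\lambda_p\le\lambda_v\le\lambda_p'\le\lambda_p''$ for symmetric kernels with $0\le K\le C(1+|x-y|)^{-\alpha}$ and $\alpha>3N/2$. The case $N=1$ is Proposition 1.6 of [1].

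## 3. Proof of Theorem 2

Put

$$p(\xi)=\int J(z)\big(1-\cos(\xi\cdot z)\big)dz,\qquad q(\xi)=\frac12\int J(z)(\xi\cdot z)^2dz=A\xi\cdot\xi.$$

Then $0\le p\le\min(2,q)$. With the unitary Fourier transform, $E(v)=\int q|\hat v|^2$. Theorem 1 and Plancherel's theorem give

$$\Lambda_m(\sigma)=\inf_{u\in L^2(\Omega),\ \|u\|=1}\Big\{\sigma^{-m}\int p(\sigma\xi)|\hat u(\xi)|^2d\xi-\int_\Omega au^2\Big\}.\tag{5}$$

### 3.1 The diffusive limit: part (b)

Completing the square shows that, for $M>0$, $s>-M$ and $\zeta\in\mathbb C$,

$$\min_{t\in\mathbb C}\big(s|t|^2+M|\zeta-t|^2\big)=\frac{sM}{s+M}|\zeta|^2.\tag{6}$$

The minimum is attained at $t=M\zeta/(s+M)$. We use (6) once in frequency and once in space.

For $u\in L^2(\mathbb R^N)$, applying it with $s=q(\xi)$ gives

$$Y_M(u):=\min_{v\in H^1(\mathbb R^N)}\big(E(v)+M\|u-v\|^2\big)=\int\Big(\frac1q+\frac1M\Big)^{-1}|\hat u|^2.\tag{7}$$

Indeed, the pointwise minimizer $\hat v=M\hat u/(q+M)$ defines a real function in $H^1(\mathbb R^N)$.

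**Lemma 3.** *There are $c_1,c_2>0$, depending only on $J$, such that for all $\sigma>0$ and $u\in L^2(\mathbb R^N)$,*

$$Y_{c_1/\sigma^2}(u)\le\sigma^{-2}\int p(\sigma\xi)|\hat u(\xi)|^2d\xi\le Y_{c_2/\sigma^2}(u).$$

*Proof.* For $\xi\ne0$ we have $0<p<q$. So

$$h=\frac1p-\frac1q=\frac{q-p}{pq}$$

is continuous and positive away from the origin. Near the origin, Taylor's formula for the cosine shows that $p$ and $q$ are comparable to $|\xi|^2$. It also shows that $q-p$ is comparable to $\int J(z)(\xi\cdot z)^4dz$, hence to $|\xi|^4$. At infinity, $h\to1$ by the Riemann–Lebesgue lemma.

Thus $1/c_2\le h\le1/c_1$ for some $c_1,c_2>0$. Since

$$\sigma^{-2}p(\sigma\xi)=\Big(\frac1{q(\xi)}+\sigma^2h(\sigma\xi)\Big)^{-1},$$

the lemma follows from (7). ∎

*Upper bound.* Let $M=c_2/\sigma^2$. Take $v\in H^1(\mathbb R^N)$ with $\int_\Omega v^2=1$, and put $u=v\mathbf 1_\Omega$. By (5) and Lemma 3,

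$$\Lambda_2(\sigma)\le Y_M(u)-\int_\Omega au^2\le E(v)+M\int_{\Omega^c}v^2-\int_\Omega av^2.$$

Hence $\Lambda_2(\sigma)\le\mu(M)$.

*Lower bound.* Let $M=c_1/\sigma^2$ and $b=a+\mu(M)$. Then $|b|\le b_0:=2\|a\|_\infty+|\lambda_1|$. Take $\sigma$ so small that $M>b_0$. By the definition of $\mu(M)$,

$$E(v)+M\int_{\Omega^c}v^2\ge\int_\Omega bv^2\qquad\text{for all }v\in H^1(\mathbb R^N).$$

Let $u\in L^2(\Omega)$ with $\|u\|=1$. Since $u=0$ outside $\Omega$, this inequality and (6) with $s=b(x)$ give

$$\begin{aligned}
E(v)+M\|u-v\|^2&\ge\int_\Omega\big(bv^2+M(u-v)^2\big)\\
&\ge\int_\Omega\Big(b-\frac{b^2}{M+b}\Big)u^2\\
&\ge\int_\Omega au^2+\mu(M)-\frac{b_0^2}{M-b_0}.
\end{aligned}$$

Minimize over $v$, and use Lemma 3 and (5). We obtain $\Lambda_2(\sigma)\ge\mu(M)-b_0^2/(M-b_0)$, which proves (b).

### 3.2 The boundary condition: part (c)

We must show that $\lambda_1\le\mu_\infty$. Using the definition of $\mu(16^n)$, choose $v_n\in H^1(\mathbb R^N)$ with $\int_\Omega v_n^2=1$ and

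$$E(v_n)+16^n\int_{\Omega^c}v_n^2-\int_\Omega av_n^2\le\mu_\infty+\frac1n.$$

Then $\|\nabla v_n\|^2\le C$ and $\int_{\Omega^c}v_n^2\le C\,16^{-n}$. Here and below, $C$ is independent of $n$.

*Case (ii).* By Rellich's theorem on a ball containing $\Omega$, a subsequence converges to some $v$, weakly in $H^1(\mathbb R^N)$ and strongly in $L^2(\Omega)$. The limit vanishes almost everywhere outside $\Omega$. So $v\in H_0^1(\Omega)$ and $\|v\|=1$. Lower semicontinuity gives $\lambda_1\le E(v)-\int_\Omega av^2\le\mu_\infty$.

*Case (i).* We may assume $\Omega\ne\mathbb R^N$. Let $d(x)=\operatorname{dist}(x,\Omega^c)$. If $0<d(x)\le r\le\rho$, the set of $z\in B_{2r}$ with $x+z\notin\Omega$ has measure at least $\theta|B_r|$. For such $z$,

$$v_n(x)^2\le2|v_n(x+z)-v_n(x)|^2+2(v_n^2\mathbf 1_{\Omega^c})(x+z).$$

Integrate over these $z$, enlarge the range to $B_{2r}$ on the right, and integrate in $x$. Since $\|v_n(\cdot+z)-v_n\|\le|z|\,\|\nabla v_n\|$, we get

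$$\int_{\{0<d\le r\}}v_n^2\le\frac{2^{N+1}}\theta\Big(4r^2\|\nabla v_n\|^2+\int_{\Omega^c}v_n^2\Big)\le Cr^2\qquad(4^{-n}\le r\le\rho).\tag{8}$$

Take $n$ with $2^{-n}\le\rho$. Define the logarithmic cutoff $\eta_n$ to be $0$ where $d\le4^{-n}$, to be $1$ where $d\ge2^{-n}$, and to be $2+n^{-1}\log_2d$ in between. The function $w_n=\eta_nv_n\in H^1(\mathbb R^N)$ vanishes within distance $4^{-n}$ of $\Omega^c$, so it belongs to $H_0^1(\Omega)$.

The transition region consists of $n$ dyadic layers $\{r/2<d\le r\}$, and $|\nabla\eta_n|\le4/(nr)$ on each. Hence (8) gives

$$\|v_n\nabla\eta_n\|^2\le\frac Cn,\qquad0\le\int_\Omega(v_n^2-w_n^2)\le C\,4^{-n}.$$

As $0\le\eta_n\le1$, it follows that $E(w_n)\le E(v_n)+o(1)$ and $\|w_n\|\to1$. Therefore

$$\lambda_1\|w_n\|^2\le E(w_n)-\int_\Omega aw_n^2\le\mu_\infty+o(1).$$

This proves (c).

### 3.3 The remaining parts

**(a)** For $u\in C_c^\infty(\Omega)$ with $\|u\|=1$, formula (5) and the bounds $0\le p\le\min(2,q)$ give

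$$-\nu\le\Lambda_m(\sigma)\le\min\{2\sigma^{-m},\ \sigma^{2-m}E(u)\}-\int_\Omega au^2.$$

The minimum tends to zero in both regimes. The supremum of $\int_\Omega au^2$ over such $u$ is $\nu$.

**(d)** Theorem 1 and (2), applied with the potential $a-1$, give $\Lambda_0(\sigma)\le1-\nu$. For the lower bound, let $\varphi=1/(\nu-a+2\varepsilon)$. Then $\varphi\le1/(2\varepsilon)$ on $\Omega$, and $\varphi\le1/(1+\varepsilon)$ on $\Omega\setminus S_\varepsilon$. The hypothesis implies that $J_\sigma*\mathbf 1_{S_\varepsilon}\to0$ uniformly. So, for large $\sigma$ and all $x\in\Omega$,

$$\int_\Omega J_\sigma(x-y)\varphi(y)\,dy\le\frac1{1+\varepsilon}+\frac{(J_\sigma*\mathbf 1_{S_\varepsilon})(x)}{2\varepsilon}\le1=(\nu-a(x)+2\varepsilon)\varphi(x).$$

Thus $\varphi$ is a supersolution showing that $\Lambda_0(\sigma)\ge1-\nu-2\varepsilon$.

**(e)** Substituting $u(x)=\sigma^{-N/2}v(x/\sigma)$ in (5) gives

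$$\Lambda_0(\sigma)=\inf_{\|v\|=1}\Big\{\int p|\hat v|^2-\int a(\sigma x)v(x)^2dx\Big\}.$$

For each $v$, the expression in braces is nondecreasing in $\sigma$. ∎

## 4. Why the scaling theorem needs correction

Each example below satisfies the hypotheses of [1, Theorem 1.4] and contradicts one of its conclusions. In the first three, $N=2$ and $a=0$.

**Example 1: a slit.** Let $J$ be radial, so that $A=\kappa I$, and let $\Omega$ be the unit disc with a radius removed. Formula (5) does not see null sets. So Theorem 2, applied to the full disc, gives $\Lambda_2(\sigma)\to\kappa j^2$, where $j=2.40\ldots$ is the first zero of the Bessel function of order zero.

However, $\lambda_1=\kappa\pi^2$ on the slit disc. Its positive eigenfunction is $r^{-1/2}\sin(\pi r)\sin(t/2)$ in polar coordinates, with $0<t<2\pi$.

**Example 2: a smooth unbounded domain.** Let $J$ be radial. For each $k\in\mathbb Z^2$, remove from the plane the closed filled ellipse centred at $k$ with horizontal semi-axis $1/4$ and vertical semi-axis $1/(4+|k|)$.

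Every $v\in C_c^\infty(\Omega)$ vanishes on the segments $k+[-\frac14,\frac14]\times\{0\}$. Poincaré's inequality on the unit squares centred at the points $k$ therefore gives $\lambda_1>0$.

On the other hand, take $v\in C_c^\infty(\mathbb R^2)$ with $\|v\|=1$ and translate it to infinity. Its mass on $\Omega^c$ tends to zero, so $\mu(M)\le E(v)$ for every $M$. Dilation makes $E(v)$ arbitrarily small. Thus $\lim_{\sigma\to0}\Lambda_2(\sigma)=\mu_\infty=0<\lambda_1$.

The step of [1] that fails in these two examples is the last passage to the limit for $m=2$. The mollification radius there depends on $\sigma$, but it is held fixed as $\sigma\to0$.

**Example 3: an even, anisotropic kernel.** Let $\Omega=(0,\pi)\times\mathbb R$ and $J(z)=\frac12G(z_1)G(z_2/2)$, where $G$ is an admissible kernel on $\mathbb R$. Then $A=\operatorname{diag}(\kappa,4\kappa)$ for some $\kappa>0$. Theorem 2 gives the limit $\kappa$. The Dirichlet principal eigenvalue of $\frac{D_2(J)}{2N}\Delta$ on this strip is $5\kappa/2$.

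**Example 4: $m=0$ on the whole space.** Let $\Omega=\mathbb R^N$, and suppose that $a(x)\to a_\infty$ as $|x|\to\infty$. Take $u\in C_c^\infty(\mathbb R^N)$ with $\|u\|=1$, test (5) with $R^{-N/2}u(x/R)$, and let $R\to\infty$. This gives $\Lambda_0(\sigma)\le-a_\infty$ for every $\sigma$.

So the limit $1-\nu$ is impossible when $a_\infty>\nu-1$, for instance when $a=0$. When $a_\infty\le\nu-1$, every $S_\varepsilon$ is bounded and (d) applies. For these potentials, the hypothesis of (d) is therefore necessary and sufficient.
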